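\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{bm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Om}{\Omega}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\af}{\mathfrak a}
\newcommand{\T}{{\bm T}}
\newcommand{\F}{{\bm F}}
\newcommand{\f}{{\bm f}}
\newcommand{\uu}{{\bm u}}
\newcommand{\vv}{{\bm v}}
\newcommand{\zz}{{\bm z}}
\newcommand{\ee}{{\bm e}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Elliptic systems without projections or iteration]{$L^p$-quasicontractivity and kernel estimates for elliptic systems without projections or iteration}
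\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Angiuli, Lorenzi and Mangino on $L^p$-quasicontractivity and Gaussian-type kernel bounds for elliptic systems with unbounded coefficients on an open set $\Om\subseteq\R^d$. Both are obtained by differentiating $\int_\Om\Phi(|\uu|)\,dx$ along the semigroup. A truncated power $\Phi$ gives the $L^p$-bounds, with no invariance criterion for convex sets. A truncation of a function that blows up at a finite point gives the $L^2$--$L^\infty$ bound from one differential inequality, with no interpolation and no iteration.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the semigroup $(\T(t))_{t\ge0}$ generated in $L^2(\Om;\C^m)$, where $\Om\subseteq\R^d$ is open, by a system of the form
\[
\bm{\mathcal A}\uu=\sum_{h,k=1}^dD_h\big((q_{hk}I+A^{hk})D_k\uu\big)-\sum_{h=1}^dB^hD_h\uu+\sum_{h=1}^dD_h(C^h\uu)-(V+W)\uu .
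\]
The coefficients are only locally bounded, and the boundary conditions are prescribed through an abstract form domain $\V$. Angiuli, Lorenzi and Mangino proved that this semigroup is quasicontractive in $L^p$ for $p$ in explicit intervals around $2$ \cite[Theorems 3.3 and 3.5]{ALM}. When $A^{hk}=0$ and $W=0$, they also obtained a Gaussian-type bound for its kernel \cite[Theorem 4.3]{ALM}. Our aim is to prove these three theorems more simply. We recover the same ranges of $p$, endpoints included, and the same growth bounds. The kernel estimate comes out without its polynomial correction and allows $W\neq0$.

Algebraic conditions for the $L^p$-dissipativity of scalar operators with complex coefficients were found by Cialdea and Maz'ya \cite{CM}; see \cite{Eg} for later work on $p$-ellipticity. Purely second-order systems with bounded coefficients are treated in \cite{ATS}, and strongly coupled systems with unbounded coefficients on $\R^d$ in \cite{ALM0}. Kernel bounds are commonly reduced, following Davies \cite{Dav}, to $L^2$--$L^\infty$ bounds for exponentially twisted semigroups.

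Two obstacles account for most of the work in \cite{ALM}. The first is that the test function $|\uu|^{p-2}\uu$ need not belong to $\V$. It is dealt with there by Nittka's criterion \cite{Nit}, in the vector-valued form of \cite{ATS}. This requires $\V$ to be invariant under the orthogonal projection onto the unit ball of $L^p$, which is checked by means of an auxiliary semigroup, a Beurling--Deny criterion, interpolation and a second use of Nittka's theorem. The second obstacle is that the growth bound in $L^p$ tends to infinity with $p$, so it gives no control in $L^\infty$. The $L^2$--$L^\infty$ bound is reached in \cite{ALM} through an $L^2$--$L^q$ estimate, the Riesz--Thorin theorem, an infinite iteration with tuned time steps and a lemma that corrects the behaviour for large times. The classical alternatives, Nash's iteration as in \cite{FS} and logarithmic Sobolev inequalities as in \cite{Dav}, also climb the whole $L^p$-scale.

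Our tool for both obstacles is the functional $\int_\Om\Phi(|\uu|)\,dx$, with $\Phi'$ Lipschitz continuous. It is differentiable on $L^2$, and its gradient maps $\V$ into itself. A truncated power then gives the $L^p$-bounds at once. For the kernel we take $\Phi=g^2/2$, where $g$ is a truncation of a solution of $g'=g^{1+\delta}$. The number $\delta$ is chosen so that a rescaled version $w$ of $g(|\uu|)$ satisfies
\[
\frac12\frac{d}{dt}\|w\|_2^2\le-\nu\|w\|_{W^{1,2}}^2+C\int_\Om w^{2+4/d}\,dx,
\]
with constants independent of the truncation. By the Gagliardo--Nirenberg inequality, $\|w\|_2$ stays small if it is small initially. Hence the rescaled solution cannot exceed the point where the untruncated $g$ blows up, and this is the $L^2$--$L^\infty$ bound.

Several ingredients are borrowed. The quadratic form $\E_s$ below, the term-by-term estimates leading to it and the twisted coefficients come from \cite{ALM}; we reprove what we use. Truncated powers are classical test functions, see \cite{SV,Eg}, and the weak compactness argument in Lemma \ref{inv} is of the kind used in \cite{Eg}. General radial test functions are studied in \cite{CM2}. A test function that becomes singular at a finite level appears in the proof of \cite[Theorem 8.16]{GT}, and a time-dependent level is used for $L^\infty$-bounds in \cite{OS}. Absorbing the power $2+4/d$ under a smallness condition in $L^2$ is a familiar device for mass-critical equations \cite{We}. What we contribute is the choice of $g$ and the resulting proof of ultracontractivity, for which we know no earlier reference, together with the direct treatment of the abstract space $\V$.

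Section \ref{s2} contains the assumptions and the pointwise inequality on which everything rests. The $L^p$-estimates are proved in Section \ref{s3} and the kernel estimate in Section \ref{s4}. Section \ref{s5} gives an example, and the appendix records a chain rule.

\bigskip
\noindent{\bf Notation.}
The symbols $(\cdot,\cdot)$ and $|\cdot|$ stand for the Euclidean inner product and norm, and $\|\cdot\|_p$ for the norm of $L^p$. For $\xi\in\C^m\setminus\{0\}$ we put $\sign\xi=\xi/|\xi|$, and $\sign0=0$. We write $V_S=(V+V^T)/2$, and $\lambda_Q$, $\lambda_V$ for the least eigenvalues of $Q=(q_{hk})$ and $V_S$. For $\theta,\tilde\theta\in(\C^m)^d$ and $y\in\R^d$ we set
\[
\langle\theta,\tilde\theta\rangle_Q=\sum_{h,k=1}^dq_{hk}(\theta^k,\tilde\theta^h),\qquad
|\theta|_Q^2=\langle\theta,\theta\rangle_Q,\qquad |y|_Q^2=(Qy,y).
\]
Further, $\xi\otimes y=(y_1\xi,\dots,y_d\xi)$, so that $|\xi\otimes y|_Q=|\xi||y|_Q$, and $\nabla\uu=(D_1\uu,\dots,D_d\uu)$. Piecewise $C^1$ functions have finitely many break points, at which derivatives are taken from the right.

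\section{Preliminaries}\label{s2}

We first recall the generation theorem for forms; see \cite[Chapter 1]{Ou}.

\begin{thm}\label{lions}
Let $\V$ be a Hilbert space, densely and continuously embedded in a Hilbert space $\mathcal H$. Let $\af$ be a continuous sesquilinear form on $\V$ which is elliptic, i.e., $\re\af(u,u)+a\|u\|^2_{\mathcal H}\ge b\|u\|_\V^2$ on $\V$ for some $a\in\R$ and $b>0$. Then the opposite of the operator associated with $\af$ generates an analytic $C_0$-semigroup $(T(t))_{t\ge0}$. In particular, for $f\in\mathcal H$, the function $u=T(\cdot)f$ belongs to $C^1(]0,\infty[;\mathcal H)$ and, for $t>0$,
\[
u(t)\in\V,\qquad (u'(t),v)_{\mathcal H}=-\af(u(t),v)\quad\text{for all }v\in\V.
\]
The form $\af^*(u,v)=\overline{\af(v,u)}$ yields the adjoint semigroup.
\end{thm}

The following assumptions, taken from \cite{ALM}, are in force throughout. Pointwise conditions are meant almost everywhere in $\Om$, for all $\xi,\eta\in\C^m$ and $\theta\in(\C^m)^d$.

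\begin{hyp}\label{base}
The matrices $Q$, $A^{hk}$, $B^h$, $C^h$, $V$, $W$ have real entries in $L^\infty_{\rm loc}(\Om)$, and
\begin{enumerate}[\rm (i)]
\item $Q$ is symmetric and $\lambda_Q$ has a positive lower bound on each compact subset of $\Om$;
\item $\lambda_V\ge v_0$ and $|\im(V\xi,\xi)|\le c_0\re(V\xi,\xi)$ for some $v_0,c_0>0$;
\item for some $\kappa_A\ge0$, the number $\sum_{h,k}(A^{hk}\theta^k,\theta^h)$ has real part in $[0,\kappa_A|\theta|_Q^2]$ and imaginary part of modulus at most $\kappa_A|\theta|_Q^2$;
\item $\V$ is a closed subspace, containing $C_c^\infty(\Om;\C^m)$, of the space $D_{Q,V}$ of all $\uu\in W^{1,2}_{\rm loc}(\Om;\C^m)$ with
\[
\|\uu\|_{Q,V}^2:=\int_\Om\big[|\nabla\uu|_Q^2+(V_S\uu,\uu)\big]dx<\infty;
\]
\item $(|\uu|\wedge1)\sign\uu\in\V$ for every $\uu\in\V$.
\end{enumerate}
\end{hyp}

A Cauchy sequence in $D_{Q,V}$ converges in $L^2\cap W^{1,2}_{\rm loc}$, and then in $D_{Q,V}$ by Fatou's lemma. So $\V$ is a Hilbert space, densely and continuously embedded in $L^2(\Om;\C^m)$. The norm of a Hermitian form is the supremum of its modulus on the diagonal of the unit sphere. Applying this to the real and imaginary parts in (ii) and (iii), we get
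\begin{equation}\label{CS}
\begin{gathered}
|(V\xi,\eta)|\le(1+c_0)(V_S\xi,\xi)^{\frac12}(V_S\eta,\eta)^{\frac12},\\
\Big|\sum_{h,k}(A^{hk}\theta^k,\tilde\theta^h)\Big|\le2\kappa_A|\theta|_Q|\tilde\theta|_Q .
\end{gathered}
\end{equation}

The lower-order terms will be subject to the estimates
\begin{equation}\label{low}
\begin{gathered}
\Big|\sum_h(B^h\theta^h,\eta)\Big|\le\kappa_B|\theta|_QN(\eta),\qquad
\Big|\sum_h(C^h\xi,\theta^h)\Big|\le\kappa_CN(\xi)|\theta|_Q,\\
|(W\xi,\eta)|\le\kappa_WN(\xi)N(\eta),\qquad\text{where }\
N(\xi)^2=\gamma(V_S\xi,\xi)+C_\gamma|\xi|^2 .
\end{gathered}
\end{equation}
Here $\kappa_B,\kappa_C,\kappa_W\ge0$ and $\gamma,C_\gamma>0$. Each theorem specifies the values for which \eqref{low} is assumed. For $\uu,\vv\in\V$ we define $\af(\uu,\vv)=\int_\Om\af_x(\uu,\vv)\,dx$, where
\begin{align*}
\af_x(\uu,\vv)={}&\langle\nabla\uu,\nabla\vv\rangle_Q+\sum_{h,k}(A^{hk}D_k\uu,D_h\vv)\\
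&+\sum_h\big[(B^hD_h\uu,\vv)+(C^h\uu,D_h\vv)\big]+((V+W)\uu,\vv).
\end{align*}
By \eqref{CS}, \eqref{low} and $\lambda_V\ge v_0$, this form is continuous on $\V$.

\begin{rmk}\label{adj}
The adjoint form $\af^*$ has coefficients $(A^{kh})^T$, $(C^h)^T$, $(B^h)^T$, $V^T$, $W^T$ in place of $A^{hk}$, $B^h$, $C^h$, $V$, $W$. It therefore satisfies Hypotheses \ref{base} and \eqref{low} with $\kappa_B$ and $\kappa_C$ interchanged.
\end{rmk}

Hypothesis \ref{base}(v) provides all the test functions that we need.

\begin{lemm}\label{inv}
Let $\chi:[0,\infty[\,\to\R$ be Lipschitz continuous and piecewise $C^1$, with $\chi(0)=0$. Then $\chi(|\uu|)\sign\uu\in\V$ for every $\uu\in\V$.
\end{lemm}

\begin{proof}
For $\chi(r)=r\wedge a$ with $a>0$, apply Hypothesis \ref{base}(v) to $\uu/a$. In general, let $\Lambda$ be a Lipschitz constant of $\chi$. Let $\chi_j$ interpolate $\chi$ linearly at the points $i/j$, $0\le i\le j^2$, and be constant on $[j,\infty[$. It is a linear combination of the functions $r\wedge(i/j)$, so $\vv_j=\chi_j(|\uu|)\sign\uu\in\V$. Since $\chi_j$ is $\Lambda$-Lipschitz, Lemma \ref{chain} gives $\|\vv_j\|_{Q,V}\le3\Lambda\|\uu\|_{Q,V}$. By dominated convergence, $\vv_j\to\chi(|\uu|)\sign\uu$ in $L^2$. A subsequence converges weakly in $\V$, so the limit lies in $\V$.
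\end{proof}

We call $\Phi\in C^1([0,\infty[)$ \emph{admissible} if $\Phi(0)=\Phi'(0)=0$, the derivative $\Phi'$ is Lipschitz continuous and piecewise $C^1$, and
\[
\Phi'(r)>0,\qquad s(r):=\frac{r\Phi''(r)}{\Phi'(r)}-1\ge0,\qquad r>0 .
\]
Where $\Phi'(r)=r^{p-1}$, one has $s=p-2$. We put $\F(\xi)=\Phi'(|\xi|)\sign\xi$; by Lemma \ref{inv}, $\F(\uu)\in\V$ for $\uu\in\V$. Finally, let
\[
\E_s(X,Y,Z)=X^2+sY^2+(\gamma^{-1}-\kappa_W)Z^2-2s\kappa_AXY-(\kappa_B+\kappa_C)XZ-s\kappa_CYZ .
\]

\begin{lemm}\label{key}
Let $\Phi$ be admissible and $\uu\in\V$, and set $r=|\uu|$, $X=|\nabla\uu|_Q$, $Y=|\nabla r|_Q$. Then $Y\le X$ a.e., and $\af_x(\uu,\F(\uu))=0$ a.e.\ on $\{\uu=0\}$. At almost every other point,
\begin{equation}\label{point}
\re\af_x(\uu,\F(\uu))\ge\frac{\Phi'(r)}{r}\Big[\E_{s(r)}\big(X,Y,N(\uu)\big)-\frac{C_\gamma}{\gamma}r^2\Big]
\end{equation}
for every pair $(\gamma,C_\gamma)$ for which \eqref{low} holds at that point.
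\end{lemm}

\begin{proof}
The first two assertions follow from Lemma \ref{chain}. Where $\uu\ne0$, write $\ee=\sign\uu$, $s=s(r)$ and $Z=N(\uu)$. The same lemma gives
\[
\F(\uu)=\frac{\Phi'(r)}r\,\uu,\qquad\nabla\F(\uu)=\frac{\Phi'(r)}r\big(\nabla\uu+s\,\ee\otimes\nabla r\big),
\]
and $\re\langle\nabla\uu,\ee\otimes\nabla r\rangle_Q=Y^2=|\ee\otimes\nabla r|_Q^2$. Divide $\re\af_x(\uu,\F(\uu))$ by $\Phi'(r)/r$. The terms containing $Q$ and $V$ equal $X^2+sY^2$ and $\gamma^{-1}(Z^2-C_\gamma r^2)$. By Hypothesis \ref{base}(iii), \eqref{CS} and \eqref{low}, those containing $A^{hk}$, $B^h$, $C^h$ and $W$ are at least
\[
-2s\kappa_AXY,\qquad-\kappa_BXZ,\qquad-\kappa_C(X+sY)Z,\qquad-\kappa_WZ^2,
\]
respectively. Their sum gives \eqref{point}.
\end{proof}

\section{$L^p$-quasicontractivity for strongly coupled systems}\label{s3}

We start with the construction of the semigroup and with the differentiation formula used in all the proofs.

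\begin{prop}\label{gen}
Suppose that \eqref{low} holds for a pair $(\gamma,C_\gamma)$ with
\[
K:=4(\gamma^{-1}-\kappa_W)-(\kappa_B+\kappa_C)^2>0 .
\]
Then $\af$ is associated with an analytic $C_0$-semigroup $(\T(t))_{t\ge0}$ in $L^2(\Om;\C^m)$. If $\Phi$ is admissible, $\zeta\in C^1(]0,\infty[)$ is positive, $\f\in L^2(\Om;\C^m)$ and $\zz(t)=\zeta(t)\T(t)\f$, then
\begin{equation}\label{der}
\frac{d}{dt}\int_\Om\Phi(|\zz|)\,dx=-\re\af(\zz,\F(\zz))+\frac{\zeta'}{\zeta}\int_\Om|\zz|\Phi'(|\zz|)\,dx,\qquad t>0 .
\end{equation}
\end{prop}

\begin{proof}
Since $K>0$, the form $\E_0$ is positive definite in $(X,Z)$. Hence \eqref{point} with $\Phi(r)=r^2/2$ shows that $\af$ is elliptic, and Theorem \ref{lions} applies.

The map $\F$ is Lipschitz continuous and is the real gradient of $\xi\mapsto\Phi(|\xi|)$. Thus
\[
\big|\Phi(|\xi+\eta|)-\Phi(|\xi|)-\re(\eta,\F(\xi))\big|\le C|\eta|^2 .
\]
On integration, this shows that $\uu\mapsto\int_\Om\Phi(|\uu|)\,dx$ is of class $C^1$ on $L^2$, with gradient $\F(\uu)$. As $\F(\zz(t))\in\V$, the chain rule and Theorem \ref{lions} give \eqref{der}.
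\end{proof}

We say that the semigroup \emph{extends to $L^p$ with bound $\mu$} if
\begin{equation}\label{Lp}
\|\T(t)\f\|_p\le e^{\mu t}\|\f\|_p,\qquad t\ge0,\quad\f\in L^2(\Om;\C^m)\cap L^p(\Om;\C^m).
\end{equation}
For $p\in\,]1,\infty[$, density then yields a consistent semigroup in $L^p(\Om;\C^m)$ with the same bound. This semigroup is strongly continuous. Indeed, for $\f$ as in \eqref{Lp}, $e^{-\mu t}\T(t)\f$ tends to $\f$ weakly in $L^p$ as $t\to0$, with norm at most $\|\f\|_p$, and $L^p$ is uniformly convex.

The next theorem is \cite[Theorem 3.3]{ALM}. To state it, set
\[
\Delta_B=\kappa_A^2+\frac{(\kappa_A(\kappa_B+\kappa_C)+\kappa_B)^2}{K},\qquad
\Delta_C=\kappa_A^2+\frac{(\kappa_A(\kappa_B+\kappa_C)+\kappa_C)^2}{K},
\]
and $\delta_1=1/(1+\Delta_B)$, $\delta_2=1/\Delta_C$, with $1/0=\infty$. The four cases listed in \cite{ALM} are the four forms taken by the interval below, according as $\Delta_B$ and $\Delta_C$ vanish or not.

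\begin{thm}\label{main}
Assume Hypotheses $\ref{base}$, and let \eqref{low} hold for one pair $(\gamma,C_\gamma)$ with $K>0$. Then $(\T(t))_{t\ge0}$ extends to $L^p$ with bound $C_\gamma/\gamma$ for every $p\in[2-\delta_1,2+\delta_2]\,\cap\,]1,\infty[$.
\end{thm}

\begin{proof}
Let first $p\ge2$, so that $(p-2)\Delta_C\le1$. With $b=\kappa_B+\kappa_C$, completing squares gives
\[
\E_s=\Big(X-s\kappa_AY-\frac b2Z\Big)^2+\frac K4\Big(Z-\frac{2s(\kappa_Ab+\kappa_C)}KY\Big)^2+s(1-s\Delta_C)Y^2 .
\]
In particular,
\begin{equation}\label{pos}
\E_s(X,Y,Z)\ge0\qquad\text{whenever }\ 0\le s\le p-2,\quad0\le Y\le X,\quad Z\ge0 .
\end{equation}
For $n\in\N$, the function $\Phi_n(r)=\int_0^r\tau(\tau\wedge n)^{p-2}d\tau$ is admissible, and its $s$ takes only the values $p-2$ and $0$. Let $\mu=C_\gamma/\gamma$ and $\zeta(t)=e^{-\mu t}$. By \eqref{point} and \eqref{pos}, the right-hand side of \eqref{der} is nonpositive. Hence, for $\f\in L^2\cap L^p$,
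\[
\int_\Om\Phi_n\big(e^{-\mu t}|\T(t)\f|\big)dx\le\int_\Om\Phi_n(|\f|)\,dx\le\frac1p\|\f\|_p^p .
\]
Since $\Phi_n(r)\uparrow r^p/p$, monotone convergence gives \eqref{Lp}.

If $p<2$ and $p'=p/(p-1)$, the condition $p\ge2-\delta_1$ is equivalent to $(p'-2)\Delta_B\le1$. By Remark \ref{adj}, the adjoint semigroup extends to $L^{p'}$ with bound $\mu$, and \eqref{Lp} follows by duality.
\end{proof}

When \eqref{low} is available for every $\gamma$, the same argument gives \cite[Theorem 3.5]{ALM}.

\begin{thm}\label{mainbis}
Assume Hypotheses $\ref{base}$. Let $\kappa_B,\kappa_C,\kappa_W>0$ and $\varphi:\,]0,\infty[\,\to\,]0,\infty[$ be such that \eqref{low} holds with $C_\gamma=\varphi(\gamma)$ for every $\gamma>0$. If
$1+\frac{2\kappa_A}{2\kappa_A+1}<p<2+\frac1{2\kappa_A}$ (any $p\in\,]1,\infty[$ when $\kappa_A=0$), then $(\T(t))_{t\ge0}$ extends to $L^p$ with bound $\varphi(\gamma_p)/\gamma_p$, where
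\[
\frac1{\gamma_p}=\kappa_W+\frac{(\kappa_B+(p-1)\kappa_C)^2}{4\big[((p-1)^2\wedge1)-2\kappa_A((p-1)\wedge1)|p-2|\big]}.
\]
\end{thm}

\begin{proof}
The semigroup exists because $K>0$ for small $\gamma$. For $p\ge2$, take $\gamma=\gamma_p$, and put $a_p=1-2\kappa_A(p-2)>0$ and $b_p=\kappa_B+(p-1)\kappa_C$. In the range of \eqref{pos},
\[
\E_s\ge a_pX^2-b_pXZ+\frac{b_p^2}{4a_p}Z^2\ge0 .
\]
The preceding proof derived \eqref{Lp} from \eqref{pos} alone, so it applies here. For $p<2$, the lower bound on $p$ says that $2\kappa_A(p'-2)<1$, and $\gamma_p$ equals the number $\gamma_{p'}$ computed with $\kappa_B$ and $\kappa_C$ interchanged. We conclude by Remark \ref{adj} and duality.
\end{proof}

\section{Gaussian-type upper bounds}\label{s4}

We now specialize to systems coupled up to the first order.

\begin{hyp}\label{base2}
\begin{enumerate}[\rm (i)]
\item $\Om$ has the extension property;
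\item $\lambda_Q\ge\nu_0$ for some $\nu_0>0$;
\item $A^{hk}=0$ for all $h,k$, and we take $\kappa_A=0$;
\item there are $\beta\ge0$, $\kappa>0$ and $c\ge1$ such that \eqref{low} holds for every $\gamma>0$ with $\kappa_B=\kappa_C=\kappa$, $\kappa_W=\kappa^2$ and $C_\gamma=c\gamma^{-\beta}$.
\end{enumerate}
\end{hyp}

The setting of \cite{ALM} is the case $\beta>0$, $W=0$. Condition (i) enters only through its classical consequence, the Gagliardo--Nirenberg inequality (see \cite{Nir} for $\R^d$): there is $S=S(\Om)>0$ such that
\begin{equation}\label{GN}
\int_\Om|w|^{2+4/d}dx\le S\,\|w\|_2^{4/d}\,\|w\|_{W^{1,2}}^2,\qquad w\in W^{1,2}(\Om).
\end{equation}
The proof in \cite{ALM} uses (i) in the same way. For $d\ge3$ it starts from the Sobolev embedding, which gives \eqref{GN} by H\"older's inequality, and for $d\le2$ from a family of inequalities that contains \eqref{GN}.

Let $\Psi$ be the set of real $\psi\in C_c^\infty(\Om)$ with $|\nabla\psi|_Q^2\le\lambda_V^{\beta/(\beta+1)}$ a.e., and let
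\[
d_{Q,V,\beta}(x,y)=\sup_{\psi\in\Psi}|\psi(x)-\psi(y)|,\qquad x,y\in\Om .
\]

\begin{thm}\label{gauss}
Assume Hypotheses $\ref{base}$ and $\ref{base2}$. For every $t>0$, the operator $\T(t)$ is bounded from $L^1(\Om;\C^m)$ to $L^\infty(\Om;\C^m)$, and its kernel $(k_{ij}(t,\cdot,\cdot))_{i,j=1}^m$ satisfies
\begin{equation}\label{ker}
|k_{ij}(t,x,y)|\le C_0\,t^{-\frac d2}\exp\Big(C_1t-C_2\,t^{-\frac1{2\beta+1}}d_{Q,V,\beta}(x,y)^{\frac{2\beta+2}{2\beta+1}}\Big)
\end{equation}
for almost every $(x,y)\in\Om\times\Om$. The constant $C_0$ depends only on $d$, $\beta$, $\nu_0$ and $S$, while
\[
C_1=1+H\kappa^{2\beta+2},\qquad C_2=\tfrac12(2H)^{-\frac1{2\beta+1}},\qquad H=2c\cdot12^{\beta+1}.
\]
\end{thm}

This contains \cite[Theorem 4.3]{ALM}, where $t^{-d/2}$ is replaced by the larger factor
$\big(1+t^{-1}+(t^{-1}d_{Q,V,\beta}(x,y))^{\frac{2\beta+2}{2\beta+1}}\big)^{d/2}$ and the dependence on the embedding constant of $\Om$ is left implicit.

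\begin{proof}
Set $\omega=c(3\kappa^2)^{\beta+1}$. The argument has four steps.

\smallskip
\emph{Step 1: the pointwise inequality.} By Young's inequality,
\[
\E_s\ge\tfrac12(X^2+sY^2)+\big(\gamma^{-1}-(3+\tfrac s2)\kappa^2\big)Z^2 .
\]
If $Y\le X$ and $\gamma^{-1}=3\kappa^2(1+s)$, the right-hand side is at least $\frac12(1+s)Y^2$, and $C_\gamma/\gamma=\omega(1+s)^{\beta+1}$. Outside one null set, \eqref{low} holds for all rational $\gamma$, hence for all $\gamma$ by continuity. We may therefore make this choice of $\gamma$ separately at each point in \eqref{point}. For admissible $\Phi$, $\uu\in\V$ and $r=|\uu|$, we obtain
\begin{equation}\label{step1}
\re\af_x(\uu,\F(\uu))\ge\frac{\nu_0}2\,\Phi''(r)|\nabla r|^2-\omega\,(1+s(r))^{\beta+1}r\Phi'(r)
\end{equation}
almost everywhere, the right-hand side being $0$ where $r=0$.

\smallskip
\emph{Step 2: the choice of $\Phi$.} Put
\[
\delta=\frac4{d(\beta+2)},\qquad R=1+\frac1\delta,\qquad M=(2+\delta)^{\beta+1}R^{\beta+2}.
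\]
Fix $n\ge2$, let $r_n=1+(1-n^{-\delta})/\delta<R$, and define
\[
g(r)=\begin{cases}
r,&0\le r\le1,\\
(1-\delta(r-1))^{-1/\delta},&1\le r\le r_n,\\
n+n^{1+\delta}(r-r_n),&r\ge r_n .
\end{cases}
\]
Thus $g'=(g\wedge n)^{1+\delta}$ on $[1,\infty[$. The function $g$ is convex, Lipschitz continuous and of class $C^1$, and $g\ge n$ on $[R,\infty[$. We claim that $\Phi=g^2/2$ is admissible and that, on $]0,\infty[$,
\begin{equation}\label{step2}
(g')^2\le\Phi'',\qquad g^2\le r\Phi'\le(1+s)^{\beta+1}r\Phi'\le g^2+Mg^{2+4/d}.
\end{equation}

Indeed, $gg''$ equals $(1+\delta)(g')^2$ on $[1,r_n[$ and vanishes elsewhere, so
\[
(g')^2\le\Phi''\le(2+\delta)(g')^2 .
\]
In particular, $\Phi'$ is Lipschitz continuous. Let $\rho=rg'/g$, so that $\rho\ge1$ by convexity. Then $r\Phi'=\rho g^2$ and $\rho\le1+s\le(2+\delta)\rho$. This proves everything except the last inequality in \eqref{step2}, which is clear for $r<1$, where $\rho=1$ and $s=0$. On $[1,r_n]$ we have $\rho=rg^\delta\le Rg^\delta$. The bound $\rho\le Rg^\delta$ persists on $[r_n,\infty[$, because there $g'$ is constant, $r/g$ is nonincreasing and $g$ is increasing. Hence, for $r\ge1$,
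\[
(1+s)^{\beta+1}r\Phi'\le(2+\delta)^{\beta+1}\rho^{\beta+2}g^2\le Mg^{2+\delta(\beta+2)}=Mg^{2+4/d}.
\]

\smallskip
\emph{Step 3: the $L^2$--$L^\infty$ bound.} Let $\nu=1\wedge\frac{\nu_0}2$ and $\varepsilon=(\nu/(dMS))^{d/4}$. We prove that
\begin{equation}\label{ultra}
\|\T(t)\f\|_\infty\le\frac R\varepsilon\Big(\omega+\frac1t\Big)^{\frac d4}e^{(\omega+1)t}\|\f\|_2,\qquad t>0,\quad\f\in L^2(\Om;\C^m).
\end{equation}
Take $\f$ with $\|\f\|_2<\varepsilon$ and set
\[
\ell(t)=\Big(\omega+\frac1t\Big)^{\frac d4},\qquad\uu(t)=e^{-(\omega+1)t}\T(t)\f,\qquad r=\frac{|\uu|}\ell,\qquad w=\ell\,g(r).
\]
Since $\V\subseteq W^{1,2}(\Om;\C^m)$, we have $w(t)\in W^{1,2}(\Om)$ for $t>0$. The function $\alpha=-\ell'/\ell$ satisfies $0\le\alpha\le d/(4t)$, whence $\omega+\alpha\le d\,\ell^{4/d}$.

Now $\frac12\|w\|_2^2=\ell^2\int_\Om\Phi(r)\,dx$. We apply \eqref{der} to $\zz=\uu/\ell$, for which $\zeta'/\zeta=\alpha-\omega-1$, and then use \eqref{step1} and \eqref{step2}. Omitting the argument $r$, we find
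\begin{align*}
\frac12\frac d{dt}\|w\|_2^2
&=\ell^2\Big(-\re\af(\zz,\F(\zz))+\int_\Om\big[(\alpha-\omega-1)r\Phi'-\alpha g^2\big]dx\Big)\\
&\le\ell^2\int_\Om\Big[-\frac{\nu_0}2\Phi''|\nabla r|^2-r\Phi'\\
&\hspace{22mm}+\omega\big((1+s)^{\beta+1}r\Phi'-r\Phi'\big)+\alpha\big(r\Phi'-g^2\big)\Big]dx\\
&\le-\nu\|w\|_{W^{1,2}}^2+M(\omega+\alpha)\,\ell^{-4/d}\int_\Om w^{2+4/d}dx .
\end{align*}
By \eqref{GN}, it follows that
\begin{equation}\label{ode}
\frac12\frac d{dt}\|w\|_2^2\le-\big(\nu-dMS\|w\|_2^{4/d}\big)\|w\|^2_{W^{1,2}},
\end{equation}
and the right-hand side is nonpositive as long as $\|w\|_2\le\varepsilon$.

As $t\to0$, we have $w(t)\to|\f|$ in $L^2$. In fact, $|w-\ell g(|\f|/\ell)|\le n^{1+\delta}|\uu-\f|$, while $\ell g(|\f|/\ell)$ is bounded by $n^{1+\delta}|\f|$ and equals $|\f|$ wherever $|\f|\le\ell$, and $\ell(t)\to\infty$. So $\|w\|_2$ starts below $\varepsilon$. By \eqref{ode} it is nonincreasing until the first time it reaches $\varepsilon$, and therefore it never does.

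On the set $\{|\uu(t)|\ge R\ell(t)\}$ we have $w(t)\ge n\ell(t)$, so this set has measure at most $\varepsilon^2/(n\ell(t))^2$. Neither the set nor $\varepsilon$ depends on $n$. Hence the set is null, that is, $\|\uu(t)\|_\infty\le R\ell(t)$. Estimate \eqref{ultra} follows by homogeneity.

\smallskip
\emph{Step 4: duality and twisting.} By Remark \ref{adj}, the adjoint semigroup also satisfies \eqref{ultra}. So the same constant bounds $\T(t)$ from $L^1$ to $L^2$, and $\T(t)=\T(t/2)\T(t/2)$ maps $L^1$ to $L^\infty$ with norm at most
\begin{equation}\label{diag}
\frac{R^2}{\varepsilon^2}\Big(\omega+\frac2t\Big)^{\frac d2}e^{(\omega+1)t}\le C_0\,t^{-\frac d2}e^{(2\omega+1)t},
\qquad C_0=\frac{R^2}{\varepsilon^2}\sup_{\tau\ge0}\,(2+\tau)^{\frac d2}e^{-\tau}.
\end{equation}
By the Dunford--Pettis theorem \cite{DP}, a bounded operator from $L^1(\Om)$ to $L^\infty(\Om)$ has a unique kernel in $L^\infty(\Om\times\Om)$, with the same norm. Thus the kernels $k_{ij}$ exist and are bounded by \eqref{diag}. Note that $C_0$ does not depend on $\kappa$.

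Let $\psi\in\Psi$ and $\sigma\ge0$. For $\uu\in\V$, the function $(e^{\pm\sigma\psi}-1)\uu$ lies in $W^{1,2}$ and has compact support in $\Om$. Its mollifications converge in $D_{Q,V}$, so it belongs to $\V$. Thus $e^{\sigma\psi}\V=\V$, and the semigroup $e^{\sigma\psi}\T(t)e^{-\sigma\psi}$ is associated with the form $\af(e^{-\sigma\psi}\cdot,e^{\sigma\psi}\cdot)$ on $\V$. This form has the same $Q$ and $V$ as $\af$, and its other coefficients are
\begin{gather*}
B^h+\sigma(Q\nabla\psi)_hI,\qquad C^h-\sigma(Q\nabla\psi)_hI,\\
W+\sigma\sum_h(C^h-B^h)D_h\psi-\sigma^2|\nabla\psi|_Q^2I .
\end{gather*}
For every $\gamma>0$, the weighted arithmetic--geometric mean inequality gives
\begin{equation}\label{young}
\lambda_V^{\frac\beta{\beta+1}}|\xi|^2\le(\gamma\lambda_V+\gamma^{-\beta})|\xi|^2\le N(\xi)^2 ,
\end{equation}
so that $|\xi\otimes\nabla\psi|_Q\le N(\xi)$. Use this in the Cauchy--Schwarz inequality for $\langle\cdot,\cdot\rangle_Q$, and take $\theta=\xi\otimes\nabla\psi$ or $\theta=\eta\otimes\nabla\psi$ in \eqref{low}. It follows that the new coefficients satisfy \eqref{low} with constants $\kappa+\sigma$, $\kappa+\sigma$ and $\kappa^2+2\kappa\sigma+\sigma^2$. In other words, twisting only replaces $\kappa$ by $\kappa+\sigma$ in Hypotheses \ref{base2}.

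We can therefore apply \eqref{diag} to the twisted semigroup, whose kernel has entries $e^{\sigma(\psi(x)-\psi(y))}k_{ij}(t,x,y)$. Since $2c(3(\kappa+\sigma)^2)^{\beta+1}\le H(\kappa^{2\beta+2}+\sigma^{2\beta+2})$, we get
\[
|k_{ij}(t,x,y)|\le C_0\,t^{-\frac d2}\exp\big(C_1t+H\sigma^{2\beta+2}t-\sigma(\psi(x)-\psi(y))\big)
\]
for almost every $(x,y)$. The set $\Psi$ is separable in the supremum norm. Using rational $\sigma$, a countable dense subset of $\Psi$ and continuity, we see that one null set serves for all $\sigma$ and $\psi$. As $\Psi=-\Psi$, we may then replace $\psi(x)-\psi(y)$ by $D=d_{Q,V,\beta}(x,y)$. If $D=\infty$, the kernel vanishes at $(x,y)$. Otherwise, the choice $\sigma=(D/(2Ht))^{1/(2\beta+1)}$ makes $H\sigma^{2\beta+2}t-\sigma D=-\sigma D/2$, which gives \eqref{ker}.
\end{proof}

\section{An example}\label{s5}

We consider a class of coefficients from \cite[Section 5]{ALM}. Let Hypotheses \ref{base} and \ref{base2}(i)--(iii) hold. Suppose that, for some $a\in[0,\frac12[$ and $\kappa>0$, the operator norms of the lower-order coefficients satisfy
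\[
\|B^h\|,\ \|C^h\|\le\kappa\,d^{-\frac12}\lambda_Q^{\frac12}\lambda_V^{a},\qquad\|W\|\le\kappa^2\lambda_V^{2a}.
\]
For $\beta=2a/(1-2a)$ and $c=1$, inequality \eqref{young} reads $\lambda_V^a|\xi|\le N(\xi)$, and Hypothesis \ref{base2}(iv) follows from the Cauchy--Schwarz inequality. Theorem \ref{gauss} then gives
\[
|k_{ij}(t,x,y)|\le C_0\,t^{-\frac d2}\exp\Big(C_1t-C_2\,t^{-\frac{1-2a}{1+2a}}d_{Q,V,\beta}(x,y)^{\frac2{1+2a}}\Big).
\]
For $a=0$ this is the usual Gaussian bound in the distance induced by $Q$.

\appendix
\section{A chain rule}

For completeness we prove the standard formula used in Section \ref{s2}.

\begin{lemm}\label{chain}
Let $\chi$ be as in Lemma $\ref{inv}$ and $\uu\in W^{1,2}_{\rm loc}(\Om;\C^m)$. Put $r=|\uu|$, $\ee=\sign\uu$ and $\vv=\chi(r)\ee$. Then $r$ and $\vv$ belong to $W^{1,2}_{\rm loc}$, and the gradients of $\uu$, $r$ and $\vv$ vanish a.e.\ on $\{\uu=0\}$. Almost everywhere on $\{\uu\ne0\}$,
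\begin{equation}\label{cr}
D_hr=\re(D_h\uu,\ee),\qquad
\nabla\vv=\frac{\chi(r)}r\big(\nabla\uu-\ee\otimes\nabla r\big)+\chi'(r)\,\ee\otimes\nabla r ,
\end{equation}
and consequently $\re\langle\nabla\uu,\ee\otimes\nabla r\rangle_Q=|\nabla r|_Q^2$ and $|\nabla r|_Q\le|\nabla\uu|_Q$.
\end{lemm}

\begin{proof}
The maps $\xi\mapsto|\xi|$ and $\xi\mapsto\chi(|\xi|)\sign\xi$ are Lipschitz continuous. Hence the characterization of Sobolev functions by absolute continuity on lines \cite[Theorem 2.1.4]{Zi} shows that $r,\vv\in W^{1,2}_{\rm loc}$. The ordinary chain rule along lines gives the first formula in \eqref{cr} where $r>0$, and the second where, in addition, $r$ is not a break point of $\chi$.

For the remaining points, recall that Sobolev functions which agree on a measurable set have the same gradient a.e.\ on that set. This settles $\{\uu=0\}$. If $r_0>0$ is a break point, then $\vv=\chi(r_0)r_0^{-1}\uu$ and $\nabla r=0$ a.e.\ on $\{r=r_0\}$, so \eqref{cr} holds there too. Finally, the first formula in \eqref{cr} gives the stated identity, and the inequality follows from it by the Cauchy--Schwarz inequality.
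\end{proof}

\end{document}
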